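\documentclass[reqno,11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title[Hawkes processes on random graphs: optimal dilution and rates]{Hawkes processes on inhomogeneous random graphs: optimal dilution, sharp rates and large times}
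\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ neurons modelled by a nonlinear Hawkes process on a directed inhomogeneous random graph with mean degree of order $d_N$. For almost every realisation of the graph, we show that the Law of Large Numbers holds as soon as $d_N\to\infty$, with an error of order $d_N^{-1/2}$. We also identify the limit when $d_N$ tends to a finite value. In the subcritical regime the error bound is uniform in time, and the spatial profile follows its mean-field approximation up to times $\exp(N^\gamma)$. The Erd\H{o}s--R\'enyi graph shows that the rates, the dilution thresholds and the range of $\gamma$ are optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Biological and mathematical context}

Neurons communicate by short electrical impulses, called spikes, and each spike received by a neuron changes its chance of emitting one later. Hawkes processes \cite{Haw,BM} describe this mechanism by letting the intensity of each spike train depend on the past of the others. On the complete graph, the trains become independent Poisson processes as the size $N$ of the population grows \cite{DFH}. When the couplings depend on the positions of the neurons, the limit is governed by a neural field equation \cite{CDLO}.

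Agathe-Nerine \cite{AN22} replaced the complete graph by a directed, inhomogeneous and diluted random graph. Her main result \cite[Theorems 3.10 and 3.12]{AN22} is a quenched Law of Large Numbers (LLN) on bounded time intervals. It requires the mean degree $d_N$ to satisfy at least $d_N/\log N\to\infty$. Three questions are left open there: the speed of the quenched convergence, unbounded time intervals, and graphs of bounded mean degree. The second one is taken up in \cite{AN23}, where the subcritical system with an exponential memory kernel is shown to stay close to equilibrium up to times polynomial in $N$. That result needs $d_N\gg N^{3/4+\tau}$ for some $\tau>0$, or $d_N\gg N^{1/2}$ for bounded firing rates, and it is suggested in \cite{AN23} that these conditions are not optimal. To our knowledge, these are the best results available for this model. See also \cite{Sti} for inhibition on dense Erd\H{o}s--R\'enyi graphs, and \cite{BLM} for a different scaling with a random limit.

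More is known for diffusions. With bounded interactions, Oliveira and Reis \cite{OR} obtained the mean-field limit under the optimal condition $d_N\to\infty$; see also \cite{CLP,ACCS}, and \cite{Cop} for large times. Limits on graphs of bounded mean degree are derived in \cite{ORS,LRW} for diffusions, and in \cite{GR,CDR} for jump processes with bounded rates or finitely many states.

The difficulty for Hawkes processes is that the intensities are unbounded. When $d_N\ll\log N$, the largest degrees are much bigger than $d_N$, so that the usual Gr\"onwall argument breaks down. One must then rule out that a small part of the graph produces most of the spikes.

\subsection{The model and the results}

The $i$th neuron sits at a position $x_i$ and fires with intensity
\begin{equation}\label{eq:model}
\lambda_i(t)=F\big(t,x_i,X_i(t)\big),\qquad X_i(t)=\sum_{j=1}^N B_{ij}\int_0^{t-}h(t-s)\,dZ_j(s).
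\end{equation}
Here $Z_j$ counts the spikes of neuron $j$, $h$ is the memory kernel and $B$ is a random matrix of synaptic weights. The basic example is the $W$-random graph: for a kernel $W$ with values in $[0,1]$,
\begin{equation}\label{eq:Wrandom}
B_{ij}=\frac{\xi_{ij}}{d_N},\qquad \xi_{ij}\ \text{independent Bernoulli with parameter }\frac{d_N}{N}W(x_i,x_j).
\end{equation}
For almost every realisation of the graph, we prove the following.
\begin{enumerate}
\item If $d_N\to\infty$, however slowly, the LLN holds. The error is $O(d_N^{-1/2})$ in every $\ell^p$ average over the neurons, $p<\infty$, up to a deterministic discretisation term. No bound on the outdegrees is needed. If $d_N\gg\log N$, the error of the worst neuron is $O(\sqrt{\log N/d_N})$.
\item If $d_N$ has a finite positive limit, the empirical measure converges to the law of a Hawkes process on a Galton--Watson tree.
\item In the subcritical regime, with bounded mean outdegrees, the bound $O(d_N^{-1/2})$ is uniform in time. For $p\in[1,2]$, the profile $(X_i(t))_i$ stays close in $\ell^p$ to its mean-field approximation up to time $\exp(N^\gamma)$, for every $\gamma<1/p$.
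\item The two rates, the two dilution thresholds, the subcriticality condition and the exponent $1/p$ are optimal for the linear process on the Erd\H{o}s--R\'enyi graph.
\end{enumerate}

The main tool is Proposition~\ref{prop:walks}. It says that the weighted number of walks of length $k$ in the graph grows at the same exponential rate as in the averaged graph, simultaneously for all $k$. The proof is a walk count in the tradition of F\"uredi and Koml\'os \cite{FK}. That directed graphs have no spectral threshold at $d_N\asymp\log N$ was shown for centred matrices by Benaych-Georges, Bordenave and Knowles \cite{BBK}. Here we need the uncentred matrix and all of its powers. The coupling through common Poisson measures is the one of \cite{BM,DFH,AN22}.

\subsection{Organisation of the paper}

Section~\ref{S:system} defines the system and its limit. The large population results are stated in Section~\ref{S:conv} and the large time results in Section~\ref{S:time}. Section~\ref{S:appl} treats examples and optimality, and Section~\ref{S:ext} discusses the hypotheses. Sections~\ref{S:walks} to~\ref{S:proof_opt} contain the proofs.

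\section{The particle system and its limit}\label{S:system}

\subsection{Notation}

For $g\in\R^N$ we use the normalised norms $\|g\|_p=(N^{-1}\sum_i|g_i|^p)^{1/p}$ and $\|g\|_\infty=\max_i|g_i|$. The vector $\one$ has all its entries equal to $1$, and $\one_S$ is the indicator vector of a set $S$. Inequalities and absolute values of vectors and matrices are understood entrywise. We write $h*g(t)=\int_0^th(t-s)g(s)ds$, and $h^{*k}$ for the convolution powers, with $h^{*0}*g=g$. The symbols $\PP,\EE$ refer to the graph, and $\bP,\bE$ to the dynamics on a fixed graph. The constants $c,C>0$ are deterministic, do not depend on $N$, and may change from line to line. The index $N$ is usually omitted.

\subsection{The model}

The positions $x_1,\dots,x_N$ belong to a Borel subset $I$ of a Euclidean space and may depend on $N$. They are deterministic; random positions are handled by conditioning.

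\begin{hyp}\label{hyp:dyn}
The function $F:\R_+\times I\times\R\to\R_+$ is measurable, $L$-Lipschitz in its last variable, and $F(t,x,0)\le M$ for all $(t,x)$. The kernel $h:\R\to\R$ is locally integrable and vanishes on $(-\infty,0]$.
\end{hyp}

\begin{hyp}\label{hyp:graph}
The entries of the real $N\times N$ matrix $B$ are independent. Set $\overline B=\EE B$, $A=|B|$ and $P=\EE A$. There exist $C_W>0$, $\alpha\in(0,1]$ and $d_N>0$ such that, for all large $N$ and all $i,j$,
\begin{equation}\label{eq:hypgraph}
A_{ij}\le \frac1{d_N},\qquad \sum_{l=1}^NP_{il}\le C_W,\qquad P_{ij}\le N^{-\alpha}.
\end{equation}
\end{hyp}

Nothing is assumed on the joint law of the matrices for different $N$. The growth rate of the averaged graph is
\begin{equation}\label{eq:r}
r:=\inf_{n\ge1}\ \limsup_{N\to\infty}\|P^n\one\|_\infty^{1/n}\le C_W .
\end{equation}

\begin{deff}\label{def:Z}
Let $\pi_1,\dots,\pi_N$ be independent Poisson measures on $\R_+^2$ with intensity $ds\,dz$, independent of $B$. The Hawkes process is the solution of
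\[
Z_i(t)=\int_0^t\int_0^\infty\one_{\{z\le\lambda_i(s)\}}\pi_i(ds,dz),\qquad 1\le i\le N,
\]
where $\lambda_i$ is given by \eqref{eq:model}.
\end{deff}

For each fixed $B$ there is a pathwise unique solution with $\bE Z_i(t)<\infty$. It is the limit of the Picard iteration, as in \cite[Theorem 6]{DFH} and \cite[Proposition 2.5]{AN22}.

\begin{remark}\label{rem:source}
The model of \cite{AN22} is $F(t,x,X)=f(u_0(t,x)+X)$, with $f(u)=u_+$ in the linear case, and $B_{ij}=\kappa_i\xi_{ij}/N$. As in all the examples of that paper, we take $\kappa_i$ to be a function of the positions. It is assumed there that $\kappa_i\le\kappa_N$, that $\EE\xi_{ij}\le w_N$ with $1/\kappa_N\le w_N\le1$, that the second bound in \eqref{eq:hypgraph} holds, and that
\begin{equation}\label{eq:old}
\kappa_N^2w_N=o(N/\log N).
\end{equation}
These conditions imply Hypothesis~\ref{hyp:graph} with $d_N=N/\kappa_N$ and $\alpha=1/2$, since $P_{ij}\le\kappa_Nw_N/N\le(\kappa_N^2w_N)^{1/2}/N$. They also imply $d_N/\log N\to\infty$. Hypothesis~\ref{hyp:graph} allows weights of both signs, hence inhibition.
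\end{remark}

\subsection{Large population limit}

We approach the limit in two stages. Replacing $B$ by its mean gives the finite mean-field system
\begin{equation}\label{eq:hat}
\widehat\lambda_i(t)=F\big(t,x_i,\widehat X_i(t)\big),\qquad \widehat X=\overline B\,(h*\widehat\lambda).
\end{equation}
Next, let $\nu$ be a probability measure on $I$ and let $W$ be a measurable kernel with $\sup_x\int|W(x,y)|\nu(dy)<\infty$. Write $T_Wg(x)=\int W(x,y)g(y)\nu(dy)$. The macroscopic equation is
\begin{equation}\label{eq:limit}
\lambda(t,x)=F\big(t,x,\overline X(t,x)\big),\qquad \overline X(t,\cdot)=T_W\big[(h*\lambda)(t,\cdot)\big].
\end{equation}
Each of \eqref{eq:hat} and \eqref{eq:limit} has a unique measurable solution that is bounded on bounded time intervals. Indeed, on $[0,T]$ each is a contraction for the supremum norm with weight $e^{-at}$, if $a$ is large. The two equations are linked by the deterministic discretisation error
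\begin{equation}\label{eq:C}
\cC_i(t):=\sum_{j=1}^N\overline B_{ij}(h*\lambda)(t,x_j)-\overline X(t,x_i).
\end{equation}

\section{Convergence in large population}\label{S:conv}

\subsection{Coupling}

Let $\widehat Z_i$ and $\overline Z_i$ be built from $\pi_i$ as in Definition~\ref{def:Z}, with the deterministic intensities $\widehat\lambda_i$ and $\lambda(\cdot,x_i)$ respectively. Each family consists of independent Poisson processes. We measure the error by the mean number of unshared spikes,
\[
\widehat\Delta_i(T):=\bE\int_0^T|d(Z_i-\widehat Z_i)|,\qquad
\overline\Delta_i(T):=\bE\int_0^T|d(Z_i-\overline Z_i)| .
\]
In particular $\bE\sup_{t\le T}|Z_i(t)-\overline Z_i(t)|\le\overline\Delta_i(T)$, and the left-hand side is the quantity studied in \cite{AN22}.

\subsection{Diverging degrees}

\begin{thm}\label{thm:rate}
Assume Hypotheses~\ref{hyp:dyn} and~\ref{hyp:graph}, with $d_N\to\infty$. Let $a\ge0$ be such that $h_a(t):=e^{-at}h(t)$ belongs to $L^1\cap L^2$ and
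\begin{equation}\label{eq:a}
Lr\|h_a\|_{L^1}<1 .
\end{equation}
For every $p\in[1,\infty)$ there exist $C$ and $N_0$ such that, for all $N\ge N_0$ and all $T>0$, with $\PP$-probability at least $1-N^{-2}$,
\begin{equation}\label{eq:rate}
\|\widehat\Delta(T)\|_p\le \frac{C\,Te^{aT}}{\sqrt{d_N}} .
\end{equation}
If $d_N/\log N\to\infty$, the same statement holds for $p=\infty$, with the bound $CTe^{aT}\sqrt{\log N/d_N}$.
\end{thm}

On a fixed interval $[0,T]$, condition \eqref{eq:a} is no restriction: replace $h$ by $h\one_{[0,T]}$ and take $a$ large. To pass to the macroscopic equation we use the following deterministic condition.

\begin{hyp}\label{hyp:limit}
We have $\int_0^T\|\cC(t)\|_1dt\to0$. Moreover $\|P\one_{S_N}\|_1\to0$ for every sequence of sets $S_N\subset\{1,\dots,N\}$ with $|S_N|=o(N)$.
\end{hyp}

\begin{thm}\label{thm:LLN}
Assume Hypotheses~\ref{hyp:dyn} and~\ref{hyp:graph}, with $d_N\to\infty$. Fix $T>0$ and $p\in[1,\infty)$, and set $\eta_N=\max_i\int_0^T|\cC_i(t)|dt$. The following hold $\PP$-almost surely.
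\begin{enumerate}[label=(\roman*)]
\item Under Hypothesis~\ref{hyp:limit}, $\|\overline\Delta(T)\|_p\to0$.
\item If $h\in L^2_{loc}$, then $\|\overline\Delta(T)\|_p\le C\big(d_N^{-1/2}+\eta_N\big)$ for all large $N$.
\item If $h\in L^2_{loc}$ and $d_N/\log N\to\infty$, then $\|\overline\Delta(T)\|_\infty\le C\big(\sqrt{\log N/d_N}+\eta_N\big)$ for all large $N$.
\end{enumerate}
\end{thm}

Theorems~\ref{thm:rate} and~\ref{thm:LLN} are proved in Sections~\ref{S:proof_rate} and~\ref{S:proof_LLN}.

\begin{remark}
In the setting of \cite[Theorem 3.10]{AN22}, Hypothesis~\ref{hyp:limit} is a consequence of the convergence in cut norm; see Section~\ref{S:cut}. Part (i) therefore contains that theorem. It replaces \eqref{eq:old} by Hypothesis~\ref{hyp:graph} with $\kappa_N=o(N)$, and it needs neither the bound on the outdegrees nor $h\in L^2_{loc}$. Part (iii) adds a rate to \cite[Theorem 3.12]{AN22}. The quenched rate $\sqrt{\kappa_N/N}$ is never larger than the annealed rate $\kappa_N\sqrt{w_N/N}$ stated in \cite[Remark 3.13]{AN22}.
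\end{remark}

\subsection{Bounded mean degree}

We now consider \eqref{eq:Wrandom} with $d_N\to d_\infty\in(0,\infty)$. Fix $T>0$ and let $\mathbb D$ be the Skorokhod space of counting paths on $[0,T]$. Let $\mathcal Q$ be the set of measurable families $Q=(Q_y)_{y\in I}$ of laws on $\mathbb D$ such that $\sup_y\int\zeta(T)Q_y(d\zeta)<\infty$. For $Q\in\mathcal Q$ and $x\in I$, let $\Pi$ be a Poisson point process on $I\times\mathbb D$ with intensity $d_\infty W(x,y)\nu(dy)Q_y(d\zeta)$. Define $\Psi(Q)_x$ as the law of a process which, given $\Pi$, is Poisson with intensity
\[
t\longmapsto F\Big(t,x,\frac1{d_\infty}\sum_{(y,\zeta)\in\Pi}\int_0^{t-}h(t-s)\,d\zeta(s)\Big).
\]
We write $d_{BL}$ for the bounded Lipschitz distance between measures on $\mathbb D\times I$.

\begin{thm}\label{thm:sparse}
Assume Hypothesis~\ref{hyp:dyn} and \eqref{eq:Wrandom}, with $d_N\to d_\infty\in(0,\infty)$. Suppose that $N^{-1}\sum_i\delta_{x_i}\to\nu$ weakly, that $W$ is continuous at $\nu\otimes\nu$-almost every point, and that $F$ is continuous in its second variable. Then $\Psi$ has a unique fixed point $Q\in\mathcal Q$ and, $\PP$-almost surely,
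\[
\bE\,d_{BL}\Big(\frac1N\sum_{i=1}^N\delta_{(Z_i,x_i)},\ Q_x(d\zeta)\nu(dx)\Big)\xrightarrow[N\to\infty]{}0 .
\]
\end{thm}

The proof is in Section~\ref{S:proof_sparse}.

\section{Large time behavior in the subcritical case}\label{S:time}

If $h\in L^1\cap L^2$ and $Lr\|h\|_{L^1}<1$, Theorem~\ref{thm:rate} applies with $a=0$. The error per unit time is then $O(d_N^{-1/2})$ along any deterministic sequence of horizons $T_N$. With a control of the outdegrees, we can treat all times on a single event.

\begin{hyp}\label{hyp:sub}
Hypothesis~\ref{hyp:dyn} holds, and both $B$ and $B^\top$ satisfy Hypothesis~\ref{hyp:graph} with $d_N\to\infty$. Moreover $h\in L^1\cap L^2$ and $L\|h\|_{L^1}\max(r,r^\top)<1$, where $r^\top$ is defined by \eqref{eq:r} with $P^\top$ in place of $P$.
\end{hyp}

If $P_{ij}\le C/N$, as in \eqref{eq:Wrandom}, then $\|(P^\top)^n\one\|_\infty\le C\|P^{n-1}\one\|_\infty$, and similarly with $P$ and $P^\top$ exchanged. Hence $r^\top=r$ in that case.

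\begin{thm}\label{thm:unif}
Under Hypothesis~\ref{hyp:sub}, $\PP$-almost surely, for all large $N$,
\[
\sup_{t\ge0}\ \frac1N\sum_{i=1}^N\Big(\bE|X_i(t)-\widehat X_i(t)|^2\Big)^{1/2}\le\frac{C}{\sqrt{d_N}} .
\]
In particular, $\|\widehat\Delta(T)\|_1\le CT/\sqrt{d_N}$ for all $T>0$ simultaneously.
\end{thm}

\begin{thm}\label{thm:long}
Assume Hypothesis~\ref{hyp:sub}, and that $h$ has bounded variation. Let $p\in[1,2]$, $0<\gamma<1/p$ and $\varepsilon>0$. Then, $\PP$-almost surely,
\[
\bP\Big(\sup_{0\le t\le\exp(N^\gamma)}\|X(t)-\widehat X(t)\|_p>\varepsilon\Big)\xrightarrow[N\to\infty]{}0 .
\]
\end{thm}

The proofs are in Section~\ref{S:proof_time}. Neither theorem requires $F$ to be monotone, smooth or convergent as $t\to\infty$. Both can be transferred to \eqref{eq:limit} through the following bound, which holds under Hypothesis~\ref{hyp:sub} and is proved in Section~\ref{S:proof_LLN}:
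\begin{equation}\label{eq:transfer}
\sup_{t\ge0}\max_i|\widehat X_i(t)-\overline X(t,x_i)|\le C\sup_{t\ge0}\|\cC(t)\|_\infty .
\end{equation}

\section{Applications}\label{S:appl}

\subsection{Convergence in cut norm}\label{S:cut}

Let $B\ge0$, and split $I$ into cells $I_1,\dots,I_N$ of measure $1/N$. Let $W_N$ be the kernel equal to $N\overline B_{ij}$ on $I_i\times I_j$. Suppose that $W_N\to W$ in the cut norm $\|V\|_\Box=\sup_{S,S'}|\int_{S\times S'}V\,d\nu^{\otimes2}|$. Then
\[
\|P\one_S\|_1\le\|W_N-W\|_\Box+\int_{I\times\bigcup_{j\in S}I_j}W\,d\nu^{\otimes 2},
\]
which gives the second part of Hypothesis~\ref{hyp:limit} because $W$ is integrable. For the first part, put $g=(h*\lambda)(t,\cdot)$ and $\chi_N=\sum_ix_i\one_{I_i}$. Then
\[
\|\cC(t)\|_1\le4\|W_N-W\|_\Box\sup|g|+\|T_W(g\circ\chi_N-g)\|_{L^1(\nu)}+\|(T_Wg)\circ\chi_N-T_Wg\|_{L^1(\nu)} .
\]
This tends to $0$ if $g$ and $T_Wg$ are continuous and $\chi_N$ tends to the identity in measure. More generally, $\int_0^T|\cC_i|$ is at most the sum of the terms $A^{(N)}_{i,T,4}$ and $A^{(N)}_{i,T,5}$ of \cite[Section 8.2]{AN22}. These terms are shown there to vanish in both scenarios for the positions, by arguments that involve neither \eqref{eq:old} nor the outdegrees.

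\subsection{Example: $W$-random graphs}

For \eqref{eq:Wrandom} we have $P_{ij}\le1/N$. Hypothesis~\ref{hyp:graph} holds for $B$ and $B^\top$, and so does the second part of Hypothesis~\ref{hyp:limit}.

\emph{Independent positions with law $\nu$.} Conditionally on $x_i$, Bernstein's inequality bounds the $L^n$ norm of $\cC_i(t)$ by $C\sqrt{n/N}$ for $n\le N$. Taking $n$ of order $\log N$ gives $\eta_N=O(\sqrt{\log N/N})$ almost surely. So the LLN holds when $W$ and $F$ are merely measurable in space.

\emph{Regular positions $x_i=i/N$.} Suppose that $W$ is continuous on $[0,1]^2$ and that $F$ is continuous in $x$, uniformly in its other variables. Then $\|P^n\one\|_\infty\to\sup T_W^n1$, so $r$ is the spectral radius $r_\infty$ of $T_W$ used in \cite{AN22,AN23}. The term $\cC_i(t)$ is the error in a Riemann sum, hence $\eta_N\to0$. If $W$ and $F$ are Lipschitz in space, then $\eta_N=O(1/N)$ and the full error in Theorem~\ref{thm:LLN}(ii) is $O(d_N^{-1/2})$.

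If in addition $Lr_\infty\|h\|_{L^1}<1$, then $\lambda$ is bounded and $\sup_{t\ge0}\|\cC(t)\|_\infty\to0$. Combine Theorem~\ref{thm:long} for $p=2$ with \eqref{eq:transfer} and with the convergence of $\overline X(t,\cdot)$ as $t\to\infty$ proved in \cite{AN23}. We obtain the long-term stability theorem of \cite{AN23} under the sole dilution condition $d_N\to\infty$. It holds for every integrable kernel $h\ge0$ of bounded variation, and up to times $\exp(N^\gamma)$ with $\gamma<1/2$.

\subsection{Example: unbounded degrees}

Take $x_i=i/N$, $\EE\xi_{ij}=\min(1,\rho_Nx_i^{-\vartheta})$ with $0<\vartheta<1/2$ and $\rho_N\le1$, and $B_{ij}=\xi_{ij}/(N\EE\xi_{ij})$; compare \cite[Section 5.1.2]{AN22}. Condition \eqref{eq:old} forces $N\rho_N\gg N^\vartheta\log N$. Since $P_{ij}=1/N$ and $d_N=N\rho_N$, Theorem~\ref{thm:LLN} only needs $N\rho_N\to\infty$.

\subsection{Example: the Erd\H{o}s--R\'enyi graph and optimality}

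Take \eqref{eq:Wrandom} with $W\equiv1$ and $d_N\le N/2$. Let $F(t,x,X)=(u_0+X)_+$ with a constant $u_0>0$, and let $h\ge0$ be in $L^2_{loc}$. Then $r=L=1$, $\cC=0$ and $\widehat Z=\overline Z$. Set
\[
b_i(T):=\sup_{t\le T}|\bE Z_i(t)-\bE\overline Z_i(t)| .
\]
This is a lower bound for $\bE\sup_{t\le T}|Z_i(t)-\overline Z_i(t)|$ under \emph{any} coupling.

\begin{thm}\label{thm:opt}
Let $T$ be such that $\int_0^Th>0$. There is $c>0$ such that the following hold $\PP$-almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $d_N\to\infty$, then $\|b(T)\|_1\ge c/\sqrt{d_N}$ for all large $N$. Otherwise $\|b(T)\|_1$ does not tend to $0$.
\item For all large $N$, $\|b(T)\|_\infty\ge c\min\big(1,\sqrt{\log N/d_N}\big)$.
\item If $1\le\|h\|_{L^1}<\infty$, then for every large $N$, $\|b(t)\|_1/t\to\infty$ as $t\to\infty$.
\item Suppose that $\|h\|_{L^1}<1$, that $h$ is bounded away from $0$ on some interval, and that $d_N\to\infty$ with $d_N=N^{o(1)}$. For every $\gamma>1/p$, the probability in Theorem~\ref{thm:long} tends to $1$.
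\end{enumerate}
\end{thm}

Thus, in this model, the LLN holds on average if and only if $d_N\to\infty$, and uniformly over the neurons if and only if $d_N/\log N\to\infty$. Both rates in Theorem~\ref{thm:rate} have the right order. The proof is in Section~\ref{S:proof_opt}.

\section{Comments and possible extensions}\label{S:ext}

The last condition in \eqref{eq:hypgraph} cannot simply be dropped. Split the neurons into blocks of size $2d_N$, and keep each edge inside a block with probability $1/2$ and weight $1/d_N$. Then $r=r^\top=1$. If $d_N^2=o(\log N)$, then almost surely some block is complete for all large $N$. In the linear case with $1/2<\|h\|_{L^1}<1$ this block is supercritical, and the conclusion of Theorem~\ref{thm:unif} fails.

The independence of $B_{ij}$ and $B_{ji}$ also matters for large times. In an undirected graph, a vertex of degree $k$ creates an eigenvalue of $B$ at least $\sqrt k/d_N$. This is unbounded when $d_N\ll\sqrt{\log N/\log\log N}$; see \cite{BBK}.

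We do not identify the optimal constant in \eqref{eq:rate}. We also leave open the large time behavior when $d_N$ is bounded, and when \eqref{eq:limit} is only locally stable.

\section{Proofs: walks in the random graph}\label{S:walks}

\subsection{The main estimate}

A random vector $\psi\ge0$ is called \emph{admissible} if, for every $i$:
\begin{itemize}
\item $\psi_i$ is a function of the $i$th row of $B$;
\item $\psi_i$ changes by at most $1$ when one entry of this row is replaced by another of its possible values;
\item $\EE\psi_i^n\le n^n$ for all integers $n\ge1$.
\end{itemize}
The vector $\one$ is admissible.

\begin{prop}\label{prop:walks}
Let $p\ge1$ be an integer and $\alpha\in(0,1]$. There is $C_*=C_*(p,\alpha)$ such that the following holds for every $\delta>0$ and $N\ge N_0(p,\alpha,\delta)$. Suppose that $B$ has independent entries, that $A_{ij}\le\delta$, $P\one\le\one$ and $P_{ij}\le N^{-\alpha}$, and that $\psi$ is admissible. Then, with probability at least $1-N^{-3}$,
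\[
\|A^k\psi\|_p\le C_*e^{C_*\delta k}\qquad\text{for all }k\ge0 .
\]
\end{prop}

\begin{proof}
\textit{Step 1 - Encoding.} Fix $k\ge0$ and $m\ge1$, and put $q=pm$ and $n=m+kq$. A \emph{spider} is a root in $\{1,\dots,N\}$ together with $p$ walks of length $k$ starting from it. A step from $i$ to $j$ uses the ordered pair $(i,j)$, which we call an edge. Expanding the power gives
\begin{equation}\label{eq:expand}
\|A^k\psi\|_p^q=N^{-m}\sum\ \prod_{\text{steps }(i,j)}A_{ij}\prod_{\text{walks}}\psi_{\text{endpoint}},
\end{equation}
where the sum runs over ordered families of $m$ spiders.

We read a family as a sequence of $n$ \emph{moves}: the first root, then the steps of its walks, one walk after another, then the second root, and so on. A step is \emph{old} if its edge was used by an earlier step, and \emph{new} otherwise. A \emph{collision} is a root or a new step that lands on a vertex already visited.

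Consider a family with $s$ collisions and put $\sigma=2p(s+1)$. We claim that, for every vertex $i$,
\begin{equation}\label{eq:claim}
\text{at most $\sigma$ walks end at $i$, and at most $\sigma$ distinct edges $(i,\cdot)$ are used.}
\end{equation}
A spider without collision visits no vertex of the earlier spiders, by induction on its moves. So at most $s+1$ spiders, hence at most $p(s+1)$ walks, visit $i$. Next, suppose that a walk makes a new step which is not a collision. It arrives at a vertex from which no edge has been used, so its next step is new as well. Therefore a walk that leaves $i$ by a new step cannot be back at $i$ without a collision. The number of new steps from $i$ made by one walk is thus at most one plus its number of collisions. In total there are at most $p(s+1)+s\le\sigma$ of them, which proves \eqref{eq:claim}.

\step{Step 2 - Moment bound.} Let $\Gamma$ be the set of edges used by the family, and $n_i$ the number of its walks that end at $i$. Let $\psi'$ be computed like $\psi$, after replacing the entries indexed by $\Gamma$ with independent copies. Then $\psi'$ has the law of $\psi$, it is independent of $(A_e)_{e\in\Gamma}$, and $\psi_i\le\psi_i'+\sigma$ by \eqref{eq:claim}. The rows are independent and $n_i\le\sigma$, so Minkowski's inequality gives
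\[
\EE\prod_i(\psi'_i+\sigma)^{n_i}\le\prod_i(n_i+\sigma)^{n_i}\le(2\sigma)^q .
\]
The expectation of the corresponding term of \eqref{eq:expand} is therefore at most $(2\sigma)^q$ times a product of weights, one for each move. The weight is $1/N$ for a root, $P_{ij}$ for a new step $(i,j)$, and $\delta$ for an old step.

Choose the ranks of the $s$ collisions among the moves, in at most $n^s$ ways, and sum over the moves from the last to the first. Given the preceding moves:
\begin{itemize}
\item a root that is not a collision contributes at most $1$;
\item a step that is not a collision contributes at most $1+\sigma\delta$, by $P\one\le\one$ and \eqref{eq:claim};
\item a collision contributes at most $nN^{-\alpha}$.
\end{itemize}
Put $\tau_k=1+2p\delta k$. Since $2\sigma\le4pe^s$ and $1+\sigma\delta\le e^{2p(s+1)\delta}$, we obtain
\begin{equation}\label{eq:moment}
\EE\|A^k\psi\|_p^q\le\sum_{s\ge0}(n^2N^{-\alpha})^s(1+\sigma\delta)^{kq}(2\sigma)^q
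\le(4pe^{\tau_k})^q\sum_{s\ge0}\big(n^2N^{-\alpha}e^{q\tau_k}\big)^s .
\end{equation}

\step{Step 3 - Short walks.} Let $k_N=\lfloor\alpha\log N/(8p^2\delta)\rfloor$ and $k\le k_N$. For large $N$ we have $p\tau_k\le\frac\alpha2\log N$. Let $q$ be the largest multiple of $p$ such that $q\tau_k\le\frac\alpha2\log N$; then $q\tau_k\ge\frac\alpha4\log N$. Since $n=O(\log^2N)$, the last series in \eqref{eq:moment} is at most $2$ for large $N$. By Markov's inequality,
\[
\PP\Big(\|A^k\psi\|_p>4p\,e^{(1+16/\alpha)\tau_k}\Big)\le2e^{-16q\tau_k/\alpha}\le2N^{-4}.
\]
Apply this to $\psi$ and to $\one$, for all $k\le k_N$. With probability at least $1-N^{-3}$ we get, for some $C_1=C_1(p,\alpha)$,
\begin{equation}\label{eq:short}
\max\big(\|A^k\psi\|_p,\|A^k\one\|_p\big)\le C_1e^{C_1\delta k},\qquad k\le k_N .
\end{equation}

\step{Step 4 - Long walks.} Assume \eqref{eq:short}. For large $N$ we have $C_1\le N$ and $N^3\le e^{C_2\delta k_N}$, where $C_2=48p^2/\alpha$. Since $\|\cdot\|_\infty\le N\|\cdot\|_p$, it follows that $\|A^{k_N}\one\|_\infty\le N^{-1}e^{(C_1+C_2)\delta k_N}$. For $k=lk_N+k'$ with $l\ge1$ and $0\le k'<k_N$, we conclude that
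\[
\|A^k\psi\|_\infty\le\|A^{k_N}\one\|_\infty^l\;N\|A^{k'}\psi\|_p\le C_1e^{(C_1+C_2)\delta k}.\qedhere
\]
\end{proof}

\subsection{Toolbox}

Assume Hypothesis~\ref{hyp:graph} and let $r_1>r$. Choose $n$ such that $\|P^n\one\|_\infty\le r_1^n$ for all large $N$, and put $v=\sum_{k<n}r_1^{-k}P^k\one$. For some constant $V$ and all large $N$,
\begin{equation}\label{eq:v}
\one\le v\le V\one,\qquad Pv\le r_1v,\qquad\text{hence}\qquad P^k\one\le Vr_1^k\one\quad(k\ge0).
\end{equation}

\begin{cor}\label{cor:walks}
Assume Hypothesis~\ref{hyp:graph} with $\liminf d_N>0$, and let $p<\infty$. There exist $r',C,N_0$ such that, for $N\ge N_0$ and any admissible $\psi$, with probability at least $1-N^{-3}$,
\[
\|A^k\psi\|_p\le Cr'^{\,k}\qquad\text{for all }k\ge0 .
\]
If $d_N\to\infty$, one can take for $r'$ any number larger than $r$.
\end{cor}

\begin{proof}
We may assume that $p$ is an integer. Let $\widetilde B_{ij}=B_{ij}v_j/(r_1v_i)$. For large $N$, this matrix satisfies the assumptions of Proposition~\ref{prop:walks} with exponent $\alpha/2$ and any constant $\delta>\limsup V/(r_1d_N)$. Moreover $A^k\psi\le Vr_1^k|\widetilde B|^k\psi$. The result follows with $r'=r_1e^{C_*\delta}$. If $d_N\to\infty$, then $r_1-r$ and $\delta$ can be taken arbitrarily small.
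\end{proof}

Let $g$ be deterministic with $\|g\|_\infty\le1$, and $\zeta=(B-\overline B)g$. Each $\zeta_i$ is a sum of independent centred terms bounded by $2/d_N$, with total variance at most $C_W/d_N$. Lemma~\ref{lem:bern} gives
\begin{equation}\label{eq:row}
(\EE|\zeta_i|^n)^{1/n}\le C\big(\sqrt{n/d_N}+n/d_N\big),\qquad n\ge1 .
\end{equation}
The next lemma is uniform in $g$. Bounds of this type are familiar for random graphs; see for instance \cite{LLV}.

\begin{lem}\label{lem:inf2}
Under Hypothesis~\ref{hyp:graph} with $d_N\to\infty$, $\PP$-almost surely, for all large $N$,
\[
\sup_{\|g\|_\infty\le1}\|(B-\overline B)g\|_2\le C/\sqrt{d_N}.
\]
\end{lem}

\begin{proof}
By convexity it suffices to consider $g\in\{-1,1\}^N$. Let $\zeta=(B-\overline B)g$. By Lemma~\ref{lem:bern}, $\PP(|\zeta_i|>z)\le2\exp(-z^2d_N/(6C_W))$ for $z\le3C_W$. Hence $\EE\exp(cd_N\min(\zeta_i^2,9C_W^2))\le e$ for some $c>0$. The rows are independent, so a union bound shows that, outside an event of probability $(2/e)^N$,
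\[
\frac1N\sum_i\min(\zeta_i^2,9C_W^2)\le\frac{2}{cd_N}\qquad\text{for all }g\in\{-1,1\}^N .
\]
Let $D=A\one$, so that $|\zeta_i|\le D_i+C_W$. If $|\zeta_i|>3C_W$, then $D_i>2C_W$, and therefore $|\zeta_i|\le3(D_i-C_W)\le3|D_i-\EE D_i|$. By \eqref{eq:row} applied to $A$, the vector $\sqrt{d_N}|D-\EE D|/C$ is admissible for $C$ large. Corollary~\ref{cor:walks} with $k=0$ gives $\|D-\EE D\|_2\le C/\sqrt{d_N}$ with probability at least $1-N^{-3}$. We conclude by the Borel--Cantelli Lemma.
\end{proof}

\section{Proofs: convergence in large population}\label{S:proof_conv}

\subsection{Proof of Theorem \ref{thm:rate}}\label{S:proof_rate}

Put $\theta=L\|h_a\|_{L^1}$ and fix $r<r_1<r'$ with $\theta r'<1$. Let $R=\sum_{k\ge0}\theta^kA^k$. The entries of $R$ will be finite on the events considered below.

\step{Step 1 - A priori bounds.} We have $\widehat\lambda\le M\one+LP(|h|*\widehat\lambda)$ and $\bE\lambda_i\le M+L\sum_jA_{ij}|h|*\bE\lambda_j$. Multiply by $e^{-at}$, then use Lemma~\ref{lem:volterra} and \eqref{eq:v}. This gives
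\begin{equation}\label{eq:apriori}
\sup_{t\ge0}e^{-at}\widehat\lambda_i(t)\le C,\qquad m_i:=\sup_{t\ge0}e^{-at}\bE\lambda_i(t)\le M(R\one)_i .
\end{equation}

\step{Step 2 - A bound for each graph.} Let $Y=X-\widehat X$. Then
\[
Y_i=\cM_i+\cE_i+\sum_jB_{ij}\,h*(\lambda_j-\widehat\lambda_j),
\]
where
\[
\cM_i(t)=\sum_jB_{ij}\int_0^{t-}h(t-s)\big(dZ_j(s)-\lambda_j(s)ds\big),\qquad\cE=(B-\overline B)(h*\widehat\lambda).
\]
Hence $|Y|\le|\cM|+|\cE|+LA(|h|*|Y|)$. Lemma~\ref{lem:volterra}, applied path by path, gives
\begin{equation}\label{eq:pathwise}
|Y|\le\sum_{k\ge0}(LA)^k\,|h|^{*k}*\big(|\cM|+|\cE|\big).
\end{equation}
The compensated processes are orthogonal martingales, and $B_{ij}^2\le A_{ij}/d_N$. Therefore
\begin{equation}\label{eq:mart}
e^{-at}\big(\bE\cM_i(t)^2\big)^{1/2}\le\|h_a\|_{L^2}\sqrt{\frac{(Am)_i}{d_N}}\le\frac{\|h_a\|_{L^2}}{\sqrt{d_N}}\big(1+(Am)_i\big).
\end{equation}
Set $y_i(t)=e^{-at}(\bE Y_i(t)^2)^{1/2}$ and $\cE_a(t)=e^{-at}\cE(t)$, and let
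\[
u:=R\one+RAR\one=\sum_{k\ge0}\theta^k\big(A^k\one+(k+1)A^{k+1}\one\big).
\]
By \eqref{eq:apriori}, \eqref{eq:pathwise}, \eqref{eq:mart} and Minkowski's inequality,
\begin{equation}\label{eq:y}
y(t)\le\frac{C}{\sqrt{d_N}}\,u+\sum_{k\ge0}(LA)^k\big(|h_a|^{*k}*|\cE_a|\big)(t).
\end{equation}
Since $Z_i$ and $\widehat Z_i$ are built from the same measure $\pi_i$, we have $\widehat\Delta_i(T)=\int_0^T\bE|\lambda_i-\widehat\lambda_i|\le Le^{aT}\int_0^Ty_i$. Integrating \eqref{eq:y}, we find
\begin{equation}\label{eq:master}
\widehat\Delta(T)\le\frac{CTe^{aT}}{\sqrt{d_N}}\,(u+R\psi),\qquad\psi:=\frac{\sqrt{d_N}}{C_0T}\int_0^T|\cE_a(t)|dt ,
\end{equation}
where $C_0$ is chosen in the next step.

\step{Step 3 - The case $p<\infty$.} By \eqref{eq:apriori}, the deterministic vector $e^{-at}(h*\widehat\lambda)(t)$ is bounded uniformly in $t$ and $N$. Using \eqref{eq:row} and Minkowski's inequality, we choose $C_0$, independent of $T$ and $N$, such that
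\begin{equation}\label{eq:psi}
(\EE\psi_i^n)^{1/n}\le\tfrac12\big(\sqrt n+n/\sqrt{d_N}\big).
\end{equation}
Changing one entry of the $i$th row changes $\psi_i$ by at most $C/\sqrt{d_N}$. So $\psi$ is admissible for large $N$. Apply Corollary~\ref{cor:walks} to $\psi$ and to $\one$. As $\theta r'<1$, we get $\|u\|_p+\|R\psi\|_p\le C$ with probability at least $1-2N^{-3}$. Together with \eqref{eq:master}, this proves \eqref{eq:rate}.

\step{Step 4 - The case $p=\infty$.} By \eqref{eq:v} and Lemma~\ref{lem:bern}, $\PP((Av)_i>r'v_i)\le2e^{-cd_N}$. If $d_N/\log N\to\infty$, then $Av\le r'v$ with probability at least $1-N^{-3}$. On this event $\|A^k\one\|_\infty\le Vr'^{\,k}$ for all $k$. Next, \eqref{eq:psi} with $n=\lceil4\log N\rceil$ and Markov's inequality give $\|\psi\|_\infty\le C\sqrt{\log N}$ with probability at least $1-N^{-3}$. We conclude by \eqref{eq:master}.\qed

\subsection{Proof of Theorem \ref{thm:LLN}}\label{S:proof_LLN}

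Replace $h$ by $h\one_{[0,T]}$, choose $a$ satisfying \eqref{eq:a}, and keep the notation above. Let $w_i(t)=|\widehat X_i(t)-\overline X(t,x_i)|$. Then $w\le|\cC|+LP(|h|*w)$, so Lemma~\ref{lem:volterra} gives
\begin{equation}\label{eq:w}
w\le\sum_{k\ge0}(LP)^k|h|^{*k}*|\cC| .
\end{equation}
This inequality also holds on $\R_+$ for the untruncated kernel, and with \eqref{eq:v} it yields \eqref{eq:transfer}. Put $g=\int_0^T|\cC(t)|dt$. By the triangle inequality and \eqref{eq:w},
\[
\overline\Delta(T)\le\widehat\Delta(T)+Le^{aT}\sum_{k\ge0}\theta^kP^kg .
\]
By \eqref{eq:v}, the last term is at most $C\eta_N\one$. Parts (ii) and (iii) follow from Theorem~\ref{thm:rate} and the Borel--Cantelli Lemma.

We turn to (i). The vector $g$ is bounded uniformly in $N$, and $\|g\|_1\to0$. The set $S_N=\{i:g_i>\|g\|_1^{1/2}\}$ has size $o(N)$, and
\[
Pg\le C_W\|g\|_1^{1/2}\one+\|g\|_\infty P\one_{S_N}.
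\]
So $Pg$ is also bounded and tends to $0$ in $\|\cdot\|_1$. By induction the same holds for each $P^kg$, which therefore tends to $0$ in $\|\cdot\|_p$. By \eqref{eq:v} and dominated convergence, $\sum_k\theta^k\|P^kg\|_p\to0$.

It remains to show that $\|\widehat\Delta(T)\|_p\to0$ when $h$ is only integrable. Square integrability was used only in \eqref{eq:mart}. Given $\varepsilon>0$, write $h_a=h_1+h_2$ with $h_1\in L^2$ and $\|h_2\|_{L^1}\le\varepsilon$. Then
\[
e^{-at}\bE|\cM_i(t)|\le\big(\|h_1\|_{L^2}d_N^{-1/2}+2\varepsilon\big)\big(1+(Am)_i\big).
\]
Repeat Steps 2 and 3 of Section~\ref{S:proof_rate} with $L^1(\bP)$ norms. We get $\limsup_N\|\widehat\Delta(T)\|_p\le C\varepsilon$ almost surely, with $C$ independent of $\varepsilon$.\qed

\subsection{Proof of Theorem \ref{thm:sparse}}\label{S:proof_sparse}

We may assume that $h$ vanishes after $T$. Let $r'\ge1$ be given by Corollary~\ref{cor:walks} with $p=1$. Choose $a$ such that $\theta=L\|h_a\|_{L^1}\le1/(2r')$. For $\zeta,\zeta'\in\mathbb D$ put $\varrho(\zeta,\zeta')=\int_0^Te^{-at}|d(\zeta-\zeta')|$. The Skorokhod distance is at most $e^{aT}\varrho$.

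\step{Step 1 - Picard iterates.} Let $Z^{[0]}=0$. Let $Z^{[n+1]}$ be given by Definition~\ref{def:Z}, with $Z^{[n]}$ in place of $Z$ in \eqref{eq:model}. Then $\bE\varrho(Z_i^{[1]},0)\le MT$ and
\begin{equation}\label{eq:picard}
\bE\varrho(Z_i^{[n+1]},Z_i^{[n]})\le\theta\sum_jA_{ij}\,\bE\varrho(Z_j^{[n]},Z_j^{[n-1]}).
\end{equation}
Hence, $\PP$-almost surely, for all large $N$ and all $n$,
\begin{equation}\label{eq:tail}
\frac1N\sum_i\bE\varrho(Z_i,Z_i^{[n]})\le MT\sum_{k\ge n}\theta^k\|A^k\one\|_1\le C2^{-n}.
\end{equation}

\step{Step 2 - The fixed point.} Let $\mathcal T_x$ be the Galton--Watson tree whose root has type $x$, and in which the types of the children of a vertex of type $y$ form a Poisson process with intensity $d_\infty W(y,z)\nu(dz)$. Attach an independent Poisson measure to each vertex. Define the Picard iterates on $\mathcal T_x$, each vertex receiving input from its children with weight $1/d_\infty$. The $n$th iterate at the root has law $Q^{[n]}_x:=\Psi^n(\delta_0)_x$.

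Generation $k$ has mean size at most $d_\infty^k$. So, by \eqref{eq:picard}, the iterates at the root converge in mean for $\varrho$, with error at most $C2^{-n}$ uniformly in $x$. The limits solve the Hawkes equations on the tree. Their laws $Q_x$ therefore form a fixed point of $\Psi$ in $\mathcal Q$.

Let $Q'\in\mathcal Q$ be another fixed point. Give each vertex of generation $n$ an independent process of law $Q'_y$, where $y$ is its type, and solve the equations towards the root. The process at the root has law $Q'_x$. Its mean distance to the $n$th iterate is at most $\theta^n\sup_y\int\zeta(T)Q'_y(d\zeta)$. Letting $n\to\infty$ gives $Q'=Q$.

\step{Step 3 - Convergence in mean at fixed depth.} Fix $n$ and a Lipschitz function $\phi$ on $\mathbb D\times I$ with $|\phi|\le1$. Put $S=N^{-1}\sum_i\phi(Z_i^{[n]},x_i)$. The process $Z_i^{[n]}$ is determined by the vertices reached from $i$ in at most $n$ steps, where a step from $j$ to $l$ is allowed when $\xi_{jl}=1$. The number $K$ of these vertices is dominated by the size of the first $n$ generations of a Galton--Watson tree with binomial $(N,d_N/N)$ offspring. So $K$ has bounded moments.

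Explore these vertices one at a time. The probability of meeting a vertex twice is at most $(d_N/N)\EE K^2=O(1/N)$. Outside this event, the exploration agrees with a branching process in which a vertex $j$ has a child of type $x_l$ with probability $d_NW(x_j,x_l)/N$, independently for each $l$.

Let $I_0$ be the set of $x$ such that $W$ is continuous at $(x,y)$ for $\nu$-almost every $y$; then $\nu(I_0)=1$. Suppose that $x_{i_N}\to x\in I_0$. The measures $\frac{d_N}{N}\sum_lW(x_{i_N},x_l)\delta_{x_l}$ converge weakly to $d_\infty W(x,y)\nu(dy)$. So the types of the children of $i_N$ converge in law to a Poisson process with this intensity, whose points lie in $I_0$. By induction, the first $n$ generations converge in law, with their types, to those of $\mathcal T_x$.

On a fixed finite tree, the iterates are continuous in mean for $\varrho$ as functions of the types and of the weight. This follows by induction from the Lipschitz property of $F$, its continuity in $x$, and dominated convergence. Hence $\EE\bE\phi(Z^{[n]}_{i_N},x_{i_N})\to\int\phi(\zeta,x)Q_x^{[n]}(d\zeta)$. Applying Skorokhod's representation theorem to $N^{-1}\sum_i\delta_{x_i}\to\nu$, we obtain
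\[
\EE\bE S\longrightarrow\iint\phi(\zeta,x)Q^{[n]}_x(d\zeta)\nu(dx).
\]

\step{Step 4 - Concentration and conclusion.} The variable $S$ is a function of the $N$ independent pairs formed by the $j$th row of $B$ and $\pi_j$. Resampling the $j$th pair changes $S$ by at most $2K_j/N$, where $K_j$ is the number of vertices from which $j$ is reached in at most $n$ steps. The variable $K_j$ does not depend on the $j$th row, and it has a bounded fourth moment, by the same domination as for $K$. Burkholder's inequality for the Doob martingale of $S$ gives $\EE\bE|S-\EE\bE S|^4\le CN^{-2}$. So $S$ converges $\PP\otimes\bP$-almost surely.

Let $\phi$ range over a countable convergence determining class. We find that $N^{-1}\sum_i\delta_{(Z_i^{[n]},x_i)}$ converges almost surely to $Q_x^{[n]}(d\zeta)\nu(dx)$. By Fubini's theorem and bounded convergence, the $\bE$-expectation of their distance $d_{BL}$ tends to $0$, $\PP$-almost surely. With \eqref{eq:tail} and Step 2, the upper limit of the quantity in the theorem is at most $C2^{-n}$ for every $n$.\qed

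\section{Proofs: large time behavior}\label{S:proof_time}

We use the notation of Section~\ref{S:proof_rate} with $a=0$. Fix $r'>\max(r,r^\top)$ such that $\theta r'<1$. Apply Corollary~\ref{cor:walks} to $B$ and $B^\top$. Then, $\PP$-almost surely, for every $q<\infty$ and all large $N$,
\begin{equation}\label{eq:both}
\|A^k\one\|_q+\|(A^\top)^k\one\|_q\le C_q\,r'^{\,k}\qquad\text{for all }k\ge0 .
\end{equation}
We fix a sequence of graphs for which \eqref{eq:both} and the conclusion of Lemma~\ref{lem:inf2} hold.

\subsection{Proof of Theorem \ref{thm:unif}}

For $g\ge0$, the Cauchy--Schwarz inequality gives $\|A^kg\|_1\le\|(A^\top)^k\one\|_2\|g\|_2$. Since $h*\widehat\lambda$ is bounded, Lemma~\ref{lem:inf2} gives $\sup_t\|\cE(t)\|_2\le C/\sqrt{d_N}$. Inserting these bounds and \eqref{eq:both} in \eqref{eq:y}, we get $\sup_t\|y(t)\|_1\le C/\sqrt{d_N}$. This is the theorem.\qed

\medskip
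We also have $|\cE(t)|\le C(\one+A\one)$, so that $\sup_t\|y(t)\|_4\le C$ by \eqref{eq:y} and \eqref{eq:both}. Since $\|y\|_2\le\|y\|_1^{1/3}\|y\|_4^{2/3}$,
\begin{equation}\label{eq:y2}
\sup_{t\ge0}\|y(t)\|_2\xrightarrow[N\to\infty]{}0 .
\end{equation}

\subsection{Toolbox}

From now on $h$ has bounded variation; in particular it is bounded. Let $\Lambda=N^\varsigma$, where $\varsigma>0$ is a small constant. Taking $q>1/\varsigma$ in \eqref{eq:both}, we have for all large $N$
\begin{equation}\label{eq:Lambda}
\max\big(\|A^k\one\|_\infty,\|(A^\top)^k\one\|_\infty\big)\le\Lambda r'^{\,k}\qquad\text{for all }k\ge0 .
\end{equation}

\begin{lem}\label{lem:exp}
Let $g_1,\dots,g_N:\R_+\to[0,G]$ be measurable with bounded support, and let $|g|=\sum_j\int g_j$. For all $\ell>0$,
\[
\bP\Big(\sum_j\int g_j\,dZ_j>C\Lambda\big(|g|+G\ell\big)\Big)\le e^{-\ell}.
\]
\end{lem}

\begin{proof}
By scaling, assume $G=1$. Choose $\beta>1$ with $\beta\theta r'<1$. Let $f$ be the solution of
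\[
f_j(s)=g_j(s)+\beta L\sum_iA_{ij}\int_s^\infty|h(t-s)|f_i(t)\,dt
\]
given by the Neumann series. It has bounded support, and \eqref{eq:Lambda} gives $f_j\le C\Lambda$ and $|f|\le C\Lambda|g|$. Let $z=c/\Lambda$, with $c$ so small that $e^{zf_j}-1\le\beta zf_j$. The exponential supermartingale of the counting processes gives
\[
\bE\exp\Big(z\sum_j\int f_j\,dZ_j-\beta z\sum_i\int f_i\lambda_i\,dt\Big)\le1 .
\]
Since $\lambda_i(t)\le M+L\sum_jA_{ij}\int|h(t-s)|dZ_j(s)$, the equation for $f$ shows that
\[
\beta\sum_i\int f_i\lambda_i\,dt\le\beta M|f|+\sum_j\int(f_j-g_j)\,dZ_j .
\]
Therefore $\bE\exp(z\sum_j\int g_jdZ_j)\le e^{C|g|}$, and we conclude by Markov's inequality.
\end{proof}

The next lemma estimates the effect of adding one spike. This idea is used for the normal approximation of Hawkes functionals in \cite{HHKR}.

\begin{lem}\label{lem:conc}
Let $\varphi$ be bounded and $1$-Lipschitz, let $t\ge0$, and put $\Phi=\sum_i\varphi(Y_i(t))$. For $0<z\le N$,
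\[
\bP(\Phi-\bE\Phi>z)\le e^{-N}+\exp\Big(-\frac{cz^2}{\Lambda^4N}\Big).
\]
\end{lem}

\begin{proof}
Add an atom $(s,z')$ to $\pi_j$, with $s<t$, and let $X'$ be the resulting profile. If $z'>\lambda_j(s)$, nothing changes. Otherwise $Z_j$ has one more spike at time $s$. In that case, let $g_i(s')$ be the conditional expectation of $|X'_i(s')-X_i(s')|$ given the past before time $s$. For $s'>s$,
\[
g_i(s')\le A_{ij}|h(s'-s)|+L\sum_lA_{il}\int_s^{s'}|h(s'-s'')|g_l(s'')\,ds'' .
\]
By Lemma~\ref{lem:volterra} and \eqref{eq:Lambda}, $\sum_ig_i(t)\le H(t-s)$, where
\[
H:=\Lambda\sum_{k\ge1}L^{k-1}r'^{\,k}|h|^{*k},\qquad\sup H+\|H\|_{L^1}\le C\Lambda .
\]
By Theorem~\ref{thm:CO}, $\Phi-\bE\Phi$ is the terminal value of a martingale with jumps bounded by $C\Lambda$ and with bracket at most
\[
\sum_j\int_0^tH(t-s)^2\lambda_j(s)ds\le C\Lambda^2N+C\Lambda^2\sum_j\int_0^t(H*|h|)(t-s)\,dZ_j(s).
\]
Here we used $\sum_j\lambda_j(s)\le MN+Lr'\Lambda\sum_j\int|h(s-s')|dZ_j(s')$. Apply Lemma~\ref{lem:exp} with $G\le C\Lambda$, $|g|\le C\Lambda N$ and $\ell=N$. The bracket is then at most $C\Lambda^4N$ with probability at least $1-e^{-N}$. Lemma~\ref{lem:freedman} concludes the proof.
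\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}

Choose $\gamma<\gamma'<1/p$. Then choose $\varsigma$ so small that $\gamma'+4\varsigma<1/p$ and $\gamma'<1-12\varsigma$. Put $\ell=N^{\gamma'}$ and fix $t\ge0$. All the bounds below are uniform in $t$.

\step{Step 1 - Moderate values.} The function $\min(|\cdot|,2\Lambda^3)^p$ is $4\Lambda^3$-Lipschitz. Apply Lemma~\ref{lem:conc} with $z=N/(4\Lambda^4)$, and use \eqref{eq:y2}. With probability at least $1-e^{-N}-\exp(-cN\Lambda^{-12})$,
\[
\frac1N\sum_i\min\big(|Y_i(t)|,2\Lambda^3\big)^p\le\|y(t)\|_2^p+\Lambda^{-1}=o(1).
\]

\step{Step 2 - Large values.} For a nonempty set $S$ of neurons,
\[
\sum_{i\in S}|X_i(t)|\le\sum_j\int(A^\top\one_S)_j\,|h(t-s)|\,dZ_j(s).
\]
Apply Lemma~\ref{lem:exp} with $G\le C\Lambda$, $|g|\le C\Lambda|S|$, and $\ell+2|S|\log N$ in place of $\ell$. Take a union bound over $S$, and recall that $\widehat X$ is bounded. For large $N$, with probability at least $1-e^{-\ell}$,
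\[
\sum_{i\in S}|Y_i(t)|\le\Lambda^3(|S|+\ell)\qquad\text{for all }S .
\]
On this event, the $n$th largest of the $|Y_i(t)|$ is at most $\Lambda^3(1+\ell/n)$. If it exceeds $2\Lambda^3$, then $n<\ell$ and it is at most $2\Lambda^3\ell/n$. Hence
\[
\frac1N\sum_i|Y_i(t)|^p\one_{\{|Y_i(t)|>2\Lambda^3\}}\le\frac{(2\Lambda^3\ell)^p}{N}(1+\log N)=o(1).
\]

\step{Step 3 - Oscillations.} Let $\omega(s)$ be the total variation of $h$ on $(-\infty,s]$, and put $h^\sharp(s)=\omega(s+1/N)-\omega(s)$. Then $h^\sharp\le C$ and $\int_\R h^\sharp\le C/N$. By \eqref{eq:Lambda} and Lemma~\ref{lem:exp}, with probability at least $1-e^{-\ell}$,
\[
\sum_i\sup_{t\le t'\le t+1/N}|X_i(t')-X_i(t)|\le r'\Lambda\sum_j\int h^\sharp(t-s)\,dZ_j(s)\le C\Lambda^2\ell .
\]
On this event $\|X(t')-X(t)\|_p\le CN^{-1/p}\Lambda^2\ell=o(1)$ for all $t'\in[t,t+1/N]$. For the same $t'$ we also have $\|\widehat X(t')-\widehat X(t)\|_\infty\le C/N$.

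\medskip
Together, the three steps give $\bP(\sup_{t\le t'\le t+1/N}\|Y(t')\|_p>\varepsilon)\le4\exp(-N^{\gamma'})$ for all large $N$. A union bound over the $O(N\exp(N^\gamma))$ intervals of length $1/N$ that cover $[0,\exp(N^\gamma)]$ ends the proof.\qed

\section{Proofs: optimality}\label{S:proof_opt}

We prove Theorem~\ref{thm:opt}. Write $D=B\one$, $D'=B^\top\one$ and $\rho=d_N/N$. Here $\lambda$ does not depend on $x$ and solves $\lambda=u_0+h*\lambda$, while $\bE\lambda_i=u_0+\sum_jB_{ij}h*\bE\lambda_j$. Subtract these equations and integrate in time. The vector $\tilde b=\bE Z-\bE\overline Z$ satisfies
\[
\tilde b(T)=\Gamma(T)(D-\one)+B(h*\tilde b)(T),\qquad\Gamma(T):=\int_0^Th*\lambda>0 .
\]
With $H=\int_0^Th$, this gives
\begin{equation}\label{eq:lower}
\Gamma(T)\,|D-\one|\le b(T)+H\,B\,b(T).
\end{equation}

\step{Proof of (i).} Let $d_N\to\infty$. Averaging \eqref{eq:lower} over the neurons, we get
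\[
\Gamma(T)\|D-\one\|_1\le(1+H)\|b(T)\|_1+H\|D'-\one\|_2\|b(T)\|_2 .
\]
The last term is $O(1/d_N)$ almost surely, by Lemma~\ref{lem:inf2} for $B^\top$ and Theorem~\ref{thm:LLN}(ii). The variables $\sqrt{d_N}|D_i-1|$ are independent and identically distributed. Their second moment is $1-\rho\ge1/2$ and their fourth moment is bounded, so their mean is bounded below by H\"older's inequality. A fourth moment bound and the Borel--Cantelli Lemma give $\|D-\one\|_1\ge c/\sqrt{d_N}$ for all large $N$. This proves the first claim.

Suppose now that $d_N\le K$ along a subsequence. Each neuron has $D_i=0$ with probability at least $e^{-2K}$, independently of the others. For such a neuron, \eqref{eq:lower} gives $b_i(T)\ge\Gamma(T)$. So $\|b(T)\|_1\ge\Gamma(T)e^{-2K}/2$ eventually along the subsequence.

\step{Proof of (ii).} Let $z=\frac14\min(1,\sqrt{\log N/d_N})$. We claim that $\PP(D_i\le1-z)\ge\frac14N^{-1/2}$ for large $N$. If $d_N<32$, this follows from $\PP(D_i=0)\ge e^{-64}$. Otherwise $z^2d_N\ge2$ for large $N$. Let $\PP'$ be the law of the $i$th row when $\rho$ is replaced by $(1-2z)\rho$. Chebyshev's inequality gives $\PP'(D_i\le1-z)\ge1/2$. The density of $\PP'$ with respect to $\PP$ has second moment
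\[
\Big(1+\frac{4z^2\rho}{1-\rho}\Big)^N\le e^{8z^2d_N}\le\sqrt N ,
\]
and the claim follows from the Cauchy--Schwarz inequality.

The rows are independent. So, almost surely, for all large $N$ some neuron has $D_i\le1-z$. For this neuron, \eqref{eq:lower} gives $\Gamma(T)z\le(1+H)\|b(T)\|_\infty$.

\step{Proof of (iii).} We have just seen that $D\ne\one$ for all large $N$. Since $\|h\|_{L^1}\ge1$, the intensity $\lambda(t)=u_0(1+\sum_{k\ge1}\int_0^th^{*k})$ tends to infinity, and so does $\Gamma(t)/t$. By \eqref{eq:lower},
\[
\Gamma(t)\|D-\one\|_1\le\big(1+\|h\|_{L^1}\|D'\|_\infty\big)\|b(t)\|_1 ,
\]
which proves the claim.

\step{Proof of (iv).} Almost surely, for large $N$ there is a pair $(i,j)$ with $\xi_{ij}=1$. Let $h\ge c_0>0$ on $[s_1,s_2]$, and let $n=\lceil N^{\gamma'}\rceil$ with $1/p<\gamma'<\gamma$. Every atom of $\pi_j$ below the level $u_0$ is a spike of $Z_j$. Disjoint time intervals of length $s_2-s_1$ contain $n$ such atoms independently, each with probability at least $e^{-Cn\log n}$. So, with probability tending to $1$, some such interval $[t,t+s_2-s_1]$ with $t+s_2\le\exp(N^\gamma)$ contains $n$ spikes of $Z_j$. Then
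\[
\|X(t+s_2)\|_p\ge N^{-1/p}\,c_0n/d_N\longrightarrow\infty,
\]
whereas $\widehat X$ is bounded.\qed

\appendix
\section{Useful results}

\begin{lem}\label{lem:volterra}
Let $K$ be a nonnegative matrix and $\phi\ge0$ a locally integrable function. Let $g,G$ be nonnegative vector valued functions on $\R_+$, with $g$ locally integrable. If $g\le G+K(\phi*g)$ everywhere, then $g\le\sum_{k\ge0}K^k\phi^{*k}*G$ everywhere.
\end{lem}

\begin{proof}
Iterating $n$ times leaves the remainder $K^n\phi^{*n}*g$. It tends to $0$ in $L^1([0,T],e^{-at}dt)$ if $a$ is large. So the conclusion holds almost everywhere. Inserting it in the right-hand side of the assumption gives it everywhere.
\end{proof}

\begin{lem}[Bernstein's inequality, see {\cite[Chapter 2]{BoLM}}]\label{lem:bern}
Let $S$ be a sum of independent centred variables bounded by $b$ in absolute value, with total variance at most $\sigma^2$. For $z>0$ and $n\ge1$,
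\[
\PP(|S|>z)\le2\exp\Big(-\frac{z^2}{2\sigma^2+2bz/3}\Big),\qquad(\EE|S|^n)^{1/n}\le C(\sigma\sqrt n+bn),
\]
where $C$ is a universal constant.
\end{lem}

\begin{lem}[see {\cite[Lemma 2.1]{vdG}}]\label{lem:freedman}
Let $(M_t)$ be a locally square integrable martingale with $M_0=0$ and jumps bounded by $b$. For $z,w>0$,
\[
\bP\big(M_t\ge z,\ \langle M\rangle_t\le w\big)\le\exp\Big(-\frac{z^2}{2(w+bz)}\Big).
\]
\end{lem}

\begin{thm}[Clark--Ocone formula, see {\cite[Theorem 1.1]{LP}}]\label{thm:CO}
Let $\pi$ be a Poisson measure on $\R_+\times E$ with intensity $ds\,\mu(dz)$, where $\mu$ is a $\sigma$-finite measure on a Borel space $E$. Let $\pi_{s-}$ be its restriction to $[0,s)\times E$. For every square integrable functional $\Phi$ of $\pi$,
\[
\Phi=\bE\Phi+\int\bE\big[\Phi(\pi+\delta_{(s,z)})-\Phi(\pi)\,\big|\,\pi_{s-}\big]\,\big(\pi(ds,dz)-ds\,\mu(dz)\big).
\]
\end{thm}

\end{document}
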